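\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TL}{{\rm TL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
{\Large\bf The sharp error law of physics-informed neural networks for the Hirota equation: Solitons, breathers, and rogue waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\, We determine how the mean-square loss of a physics-informed neural network (PINN) controls its error for the periodic focusing Hirota equation. The loss alone does not control the error, because a small high-frequency wave can rotate the phase of the whole field. An explicit phase correction removes this effect. For every nonzero $L^2$ datum, the worst $L^2$ error of a corrected network with small loss $\varepsilon^2$ is then comparable to $\varepsilon$ plus the $L^2$ modulus of continuity of the datum at scale $\varepsilon$. No bound on the size, weights or derivatives of the network is assumed. The sharp rate is ${\rm loss}^{1/2}$ for soliton and periodic breather data, and ${\rm loss}^{1/4}$ for rogue wave data truncated to an off-centre window. For parameter discovery, we show that the loss cannot determine the second-order dispersion from a bright soliton. We also characterize the smooth periodic solutions that determine both dispersion coefficients stably; the breather is one of them.

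\vspace{0.1in}
\noindent{\it Keywords:} Hirota equation; physics-informed neural network; a posteriori error bound; parameter discovery

\section{Introduction}

The Hirota equation~\cite{hirota}
\begin{equation}\label{hiro}
F[q]:=iq_t+\alpha(q_{xx}+2|q|^2q)+i\beta(q_{xxx}+6|q|^2q_x)=0,\qquad \alpha,\beta\in\R,
\end{equation}
is an integrable model for short optical pulses~\cite{kh}. It contains the nonlinear Schr\"odinger (NLS) equation ($\beta=0$) and the complex modified KdV (mKdV) equation ($\alpha=0$), and it has explicit solitons, breathers and rogue waves~\cite{hirota,asa,th}. Zhou and Yan~\cite{zy} trained physics-informed neural networks (PINNs)~\cite{rpk} on these three solutions with a periodic boundary penalty, and fitted $\alpha,\beta$ to soliton data. Their results are numerical. They leave open whether a small loss implies a small error.

Error bounds for PINNs were developed by Mishra and Molinaro~\cite{mm}. For dispersive equations they were proved by Bai {\it et al.}~\cite{bkmm} (KdV--Kawahara and related models), Alejo {\it et al.}~\cite{acfmv} (NLS on the line), and Freire, Mu\~noz and Valenzuela~\cite{fmv} (generalized KdV on the line). These are conditional upper bounds. Their constants depend on $C^k$, Strichartz or Kenig--Ponce--Vega norms of the trained network. For NLS and mKdV, the residual is moreover measured with derivatives.

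Without such assumptions one needs quantitative stability of the forced equation in $L^2$. For real-valued periodic mKdV, continuity of the unforced flow in $L^2$ is known~\cite{kt05,forlano}. For the complex equation, Chapouto~\cite{chapouto} found that the momentum obstructs well-posedness in Fourier--Lebesgue spaces below $H^{1/2}$, and removed it by a gauge. Kappeler and Molnar~\cite{km} extended the renormalized mKdV frequencies to rough defocusing and small focusing potentials, using Birkhoff coordinates~\cite{gk}. For large focusing potentials, such coordinates were constructed under a simple-spectrum assumption~\cite{kt20}. Gauge-invariant ones can fail to exist near the constant backgrounds that carry breathers~\cite{kt18}.

In this paper we study the problem posed in Ref.~\cite{zy},
\begin{equation}\label{ivp}
F[q]=0\quad\text{on }\T\times[0,T],\qquad q(\cdot,0)=q_0,\qquad \T=\R/2L\Z .
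\end{equation}
We prove an unconditional error bound for every $q_0\in L^2(\T)$, together with a matching lower bound. Our phase correction is the gauge of Ref.~\cite{chapouto}, and the use of powers of the quasi-momentum to compute frequencies follows Ref.~\cite{km}. The main step is to split the renormalized flow into a rotation of the high modes and a Lipschitz vector field. This needs no assumption on the low spectrum, and it is stable under forcing.

Sec.~2 states and proves the error law and applies it to the three kinds of data. Sec.~3 treats parameter discovery. Sec.~4 discusses the scope of the results.

\section{The periodic PINN scheme for the data-driven solutions}

\subsection{The scheme and its error law}

Ref.~\cite{zy} penalizes only $q(L,t)-q(-L,t)$, whereas a third-order equation needs three boundary conditions. We impose periodicity exactly, as in Ref.~\cite{dn}. A {\it periodic network} is a function
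\[
p(x,t)=\mathcal N\big(\cos(\pi x/L),\sin(\pi x/L),t\big),
\]
where $\mathcal N$ is a complex-valued $\tanh$ network of any size. By Theorem 4.1 of Ref.~\cite{pinkus}, periodic networks are dense in $C^3(\T\times[0,T])$.

Write $\|u\|^2=\frac1{2L}\int_\T|u|^2dx=\sum_n|\hat u(n)|^2$. The training loss, in integral form, is
\[
\TL(p)=\|p(0)-q_0\|^2+\frac1T\int_0^T\|F[p](t)\|^2dt .
\]
We also put $\varepsilon(p)=\|p(0)-q_0\|+\int_0^T\|F[p]\|\,dt$, so that $\varepsilon(p)\le(1+T)\TL(p)^{1/2}$. The mass, the momentum and the {\it corrected output} are
\begin{equation}\label{gauge}
M(u)=\|u\|^2,\quad P(u)=\frac1{2L}\im\int_\T\bar uu_x\,dx,\quad
p^\sharp(t)=\exp\Big(6i\beta\int_0^tP(p(s))\,ds\Big)p(t).
\end{equation}
The correction is computed from the trained network and needs no retraining. Finally, let
\begin{equation}\label{Om}
\Omega(\varepsilon)=\varepsilon+\Big(\sum_{n\in\Z}\min(1,\varepsilon^2n^2)\,|\hat q_0(n)|^2\Big)^{1/2}.
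\end{equation}
The second term is comparable to $\sup_{|y|\le\varepsilon}\|q_0(\cdot+y)-q_0\|$. The function $\Omega$ is increasing, $\Omega(0+)=0$, and $\Omega(a\varepsilon)\le a\Omega(\varepsilon)$ for $a\ge1$.

\begin{theorem}\label{main}
Let $\alpha,\beta\in\R$, $L,T>0$ and $q_0\in L^2(\T)$.

{\rm(a)} There are a unique $Q\in C([0,T];L^2)$ and a constant $C$ such that every smooth $p$ on $\T\times[0,T]$, in particular every periodic network, satisfies
\begin{equation}\label{upper}
\sup_{0\le t\le T}\|p^\sharp(t)-Q(t)\|\le C\,\Omega(\varepsilon(p))\le C(1+T)\,\Omega\big(\TL(p)^{1/2}\big).
\end{equation}

{\rm(b)} If $\beta\ne0$ and $q_0\ne0$, there are $c,\varepsilon_0>0$ such that for every $0<\varepsilon\le\varepsilon_0$ some periodic network satisfies
\begin{equation}\label{lower}
\TL(p)<\varepsilon^2,\qquad \sup_{0\le t\le T}\ \inf_{\phi\in\R}\|e^{i\phi}p(t)-Q(t)\|\ge c\,\Omega(\varepsilon).
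\end{equation}

{\rm(c)} If $\beta\neq0$, then for every $\vartheta\in\R$ there are periodic networks $p_j$ with $\TL(p_j)\to0$ and $p_j\to e^{i\vartheta t}Q$ in $C([0,T];L^2)$.
\end{theorem}

Part (c) shows that a phase correction is necessary. Part (b) shows that no other choice of phase improves the rate.

{\it Remark.} Let $q_0\in H^{1/2}(\T)$. By (a), smooth solutions whose data tend to $q_0$ in $H^{1/2}$ converge to $q=e^{-6i\beta P(q_0)t}Q$. This is the usual solution of Eq.~(\ref{ivp}). Instead of correcting the output, one may then add $\TL_P=\frac1T\int_0^T|P(p)-P(q_0)|^2dt$ to the loss. Eqs.~(\ref{gauge}) and (\ref{upper}) give
\[
\sup_t\|p(t)-q(t)\|\le C\,\Omega\big((\TL+\TL_P)^{1/2}\big).
\]

The proof occupies Secs.~2.2--2.5. The substitution $q(x,t)=\ell^{-1}u(x/\ell,t)$, $\ell=2L$, replaces $(\alpha,\beta)$ by $(\alpha\ell^{-2},\beta\ell^{-3})$ and preserves $\beta P$. We may therefore take the period to be $1$. Put $\xi_n=2\pi n$ and
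\[
K_2(u)=i(u_{xx}+2|u|^2u),\qquad K_3(u)=-(u_{xxx}+6|u|^2u_x),
\]
so that $p_t=\alpha K_2(p)+\beta K_3(p)-iF[p]$. We use the classical facts that smooth periodic data have unique global smooth solutions, which conserve $M$ and $P$, and that the flows of $K_2$ and $K_3$ commute.

\subsection{The spectral actions}

Let $\varphi=(q,r)\in L^2\times L^2$, with $\|\varphi\|^2=\frac12(\|q\|^2+\|r\|^2)$. We identify $u\in L^2$ with the {\it focusing} potential $(u,\bar u)$. Define
\begin{equation}\label{zs}
Y_x=\begin{pmatrix}i\lambda/2&q\\-r&-i\lambda/2\end{pmatrix}Y,\qquad Y(0,\lambda)={\rm Id},\qquad \Delta(\lambda,\varphi)={\rm tr}\,Y(1,\lambda).
\end{equation}
These functions are entire in $(\lambda,\varphi)$. The Hamiltonian field of a functional $G$ is $X_G=(i\,\delta G/\delta r,-i\,\delta G/\delta q)$. We use three standard facts.

{\bf (F1)} \cite{ft,gk} The functionals $\Delta(\lambda,\cdot)$, $\lambda\in\C$, Poisson commute. The first component of $X_{\Delta(\lambda)}$ is $-i\,[Y(x)Y(1)Y(x)^{-1}]_{12}$.

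{\bf (F2)} \cite{ft,gk} For smooth periodic $\varphi$ and every $J$, uniformly on bounded subsets of $C^\infty$,
\[
\Delta=2\cos(k_J/2)+O\big(|\lambda|^{-J}e^{|\im\lambda|/2}\big),\qquad k_J=\lambda+2\sum_{j=0}^{J-1}H_j\lambda^{-j-1},\qquad|\lambda|\to\infty .
\]
This is obtained by diagonalizing Eq.~(\ref{zs}) up to $O(\lambda^{-J})$ with a periodic matrix that is polynomial in $1/\lambda$. Here $H_j=-i\int q\rho_{j+1}dx$, where $\rho_1=ir$ and $\rho_{j+1}=i(\rho_j'+q\sum_{a+b=j}\rho_a\rho_b)$. At a focusing potential $u$ we have $H_0=M$ and $H_1=P$, and the fields of $H_0,H_1,H_2,H_3$ are $iu,\ u_x,\ -K_2(u),\ K_3(u)$.

{\bf (F3)} \cite{gk} The defocusing subspace $\{r=-\bar q\}$ has global real analytic canonical coordinates $(x_n,y_n)_{n\in\Z}$, vanishing at $\varphi=0$, in which $x_n^2+y_n^2$ is a fixed multiple of the integral of $\lambda\,\partial_\lambda\Delta/\sqrt{\Delta^2-4}$ around the $n$-th spectral gap.

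\medskip
Let $E={\rm diag}(e^{i\lambda x/2},e^{-i\lambda x/2})$, $D_n=\{|\lambda-\xi_n|\le2\}$ and
\[
\eta_n(\varphi)=\sup_{\lambda\in D_n}\big(|(Y-E)(1,\lambda)|+\|(Y-E)(\cdot,\lambda)\|_{L^2}\big).
\]
Let $Y^{(1)}$ be the first Born term. Its nonzero entries are $e^{i\lambda x/2}\int_0^xe^{-i\lambda y}q\,dy$ and $-e^{-i\lambda x/2}\int_0^xe^{i\lambda y}r\,dy$. For bounded $\varphi$ and $\im\lambda$, Gronwall's inequality gives $|Y-E|(x)\le C(|Y^{(1)}(x)|+\|Y^{(1)}\|_{L^2})$. Plancherel's theorem and the mean value inequality in $\lambda$ then show that $(\eta_n)$ is bounded in $\ell^2$ on bounded sets of potentials. By Cauchy's estimate for $Y-E$ in $\varphi$, it is also Lipschitz into $\ell^2$ on such sets. Similarly, $e^{-|\im\lambda|/2}(Y-E)(1,\lambda)$ is Lipschitz on bounded sets uniformly in $\lambda$, and it tends to $0$ as $|\lambda|\to\infty$ by the Riemann--Lebesgue lemma.

Let $\cK$ be a compact set of focusing potentials, and let $\cU_\rho$ be its open $\rho$-neighbourhood in $L^2\times L^2$. Given a small $\delta>0$, every sufficiently large $N$ satisfies
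\begin{equation}\label{NK}
\sum_{|n|>N}\big(\eta_n(u)^2+|\hat u(n)|^2\big)\le\delta^4\qquad(u\in\cK)
\end{equation}
and, on $\cU_\delta$,
\begin{equation}\label{NU}
\sum_{|n|>N}\eta_n^2\le C\delta^2,\qquad |\Delta-2\cos(\lambda/2)|\le C\delta e^{|\im\lambda|/2}\quad(|\lambda|\ge2N\pi).
\end{equation}
For the rest of the proof, the indices $n,m$ range over $|n|,|m|>N$. {\it In Secs.~2.2--2.4, constants $C$ depend only on $\max_{\cK}\|u\|$, and not on $\delta$ or $N$.}

Let $\Gamma_n=\partial D_n$ and $\Gamma_0=\{|\lambda|=(2N+1)\pi\}$, oriented counterclockwise. Let $\cO$ be the closed region outside all these circles. On $\cO$ we have $|\sin(\lambda/2)|\ge ce^{|\im\lambda|/2}$. By Eq.~(\ref{NU}), there is a unique {\it quasi-momentum}
\[
k=\lambda+O(\delta),\qquad 2\cos(k/2)=\Delta,
\]
holomorphic in $\lambda$ near $\cO$ and in $\varphi\in\cU_\delta$. Define
\[
\kappa_n=k-\xi_n,\qquad I_n=\frac1{4\pi i}\oint_{\Gamma_n}k\,d\lambda,\qquad X_n=X_{I_n}.
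\]
For focusing potentials $k(\bar\lambda)=\overline{k(\lambda)}$. Hence $I_n$ is real there and $X_n$ is tangent to the focusing subspace.

\begin{lemma}\label{act}
{\rm(i)} The function $\kappa_n^2$ extends holomorphically to $D_n$, where it has two zeros $\tau_n\pm\gamma_n/2=\xi_n+O(\eta_n)$. Let $w_n=(\lambda-\tau_n)\big(1-\frac{\gamma_n^2}{4(\lambda-\tau_n)^2}\big)^{1/2}$. Then $\kappa_n/w_n$ and $w_n/\sin(k/2)$ extend to holomorphic functions on $D_n$ bounded by $C$.

{\rm(ii)} For $\varphi_0\in\cK$ and $h=(h_1,h_2)$ with $\|h\|<\delta$,
\begin{equation}\label{quad}
\sum_n\big|I_n(\varphi_0+h)-\hat h_1(n)\hat h_2(-n)\big|\le C\delta^3 .
\end{equation}

{\rm(iii)} At focusing potentials in $\cU_\delta$, $\|X_n\|\le C|\gamma_n|$.
\end{lemma}

\begin{proof}
Put $z=\lambda-\xi_n$ and $(y_{ij})=(-1)^nY(1,\lambda)$. On $D_n$ we have $y_{12},y_{21}=O(\eta_n)$ and $y_{11}=e^{i\zeta/2}$, with $\zeta=z+O(\eta_n)$ holomorphic. Since $\det Y=1$,
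\begin{equation}\label{det}
(-1)^n\Delta=2\cos(\zeta/2)+y_{12}y_{21}e^{-i\zeta/2}.
\end{equation}

(i) The map $s\mapsto\cos(\sqrt s/2)$ is univalent on $|s|<4\pi^2$. So Eq.~(\ref{det}) extends $\kappa_n^2$ to $D_n$, with $\kappa_n^2=\zeta^2+O(\eta_n^2)$. Rouch\'e's theorem gives two zeros, and at each of them $\zeta$ and $z$ are $O(\eta_n)$. By the maximum principle, $\kappa_n^2/w_n^2=1+O(\eta_n)$ on $D_n$. Finally, $\sin(k/2)/\kappa_n$ is a nonvanishing holomorphic function of $\kappa_n^2$.

(ii) On $\Gamma_n$, Eq.~(\ref{det}) gives $\kappa_n=\zeta-y_{12}y_{21}e^{-iz/2}/\sin(z/2)+O(\eta_n^3)$. Taking the residue,
\begin{equation}\label{In}
I_n=-y_{12}(\xi_n)\,y_{21}(\xi_n)+O(\eta_n^3).
\end{equation}
Variation of constants gives $dY(1)[h]=Y(1)\int_0^1Y^{-1}\left(\begin{smallmatrix}0&h_1\\-h_2&0\end{smallmatrix}\right)Y\,dx$. Replacing $Y$ by $E$, we get
\[
dy_{12}(\xi_n)[h]=\hat h_1(n)+O(\eta_n\|h\|),\qquad dy_{21}(\xi_n)[h]=-\hat h_2(-n)+O(\eta_n\|h\|).
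\]
Integrate from $\varphi_0$ to $\varphi_0+h$ and use Eqs.~(\ref{NK}) and (\ref{NU}). The sequences $y_{12}(\xi_n)-\hat h_1(n)$ and $y_{21}(\xi_n)+\hat h_2(-n)$ then have $\ell^2$ norm $O(\delta^2)$. Since $\sum\eta_n^3\le C\delta^3$, Eq.~(\ref{quad}) follows.

(iii) Here $\tau_n$ is real, so $Y(x)Y(1)Y(x)^{-1}\in SU(2)$ at $\lambda=\tau_n$. By (F1) and (i),
\[
\|X_{\Delta(\tau_n)}\|^2\le1-\Delta(\tau_n)^2/4\le C|\gamma_n|^2.
\]
On $\Gamma_n$ we have $X_k=-X_\Delta/\sin(k/2)$ and $1/w_n=(1+O(|\gamma_n|^2))/(\lambda-\tau_n)$. By (i) and Cauchy's formula, $\|X_n\|\le C\|X_{\Delta(\tau_n)}\|+C|\gamma_n|^2$.
\end{proof}

For smooth $\varphi$, (F2) gives $k=k_J+O(|\lambda|^{-J})$ on $\cO$. Integrating over the circles $|\lambda|=(2l+1)\pi$ and letting $l\to\infty$, we obtain
\[
H_0=\frac1{4\pi i}\oint_{\Gamma_0}k\,d\lambda+\sum_nI_n .
\]
The sum is holomorphic on $\cU_\delta$ by Eq.~(\ref{quad}) and Vitali's theorem, so the identity holds on all of $\cU_\delta$. Taking a two-point set for $\cK$ shows that $\Delta$ determines the mass.

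It follows that the isospectral set
\[
\cJ=\{u\in L^2:\ \Delta(\cdot,u)=\Delta(\cdot,q_0)\}
\]
is compact. Indeed, it lies on a sphere. It is also weakly closed: along a weakly convergent sequence of potentials $Y(\cdot,\lambda)$ is bounded in $H^1$, so one can pass to the limit in Eq.~(\ref{zs}). From now on
\[
\cK=\{su:\ 0\le s\le1,\ u\in\cJ\},
\]
which is compact, connected and contains $0$.

\subsection{The rotation of the high modes}

For a real sequence $\theta=(\theta_n)$, let $A_\theta$ multiply $\hat h_1(n)$ by $i\theta_n$ and $\hat h_2(-n)$ by $-i\theta_n$, and annihilate the low modes. Then $e^{A_\theta}$ is unitary. Let $\mathbb G=\prod_{|n|>N}\R/2\pi\Z$, with the product topology.

\begin{lemma}\label{torus}
For small $\delta$, the fields $X_n$ generate maps $\Psi_\theta$, $\theta\in\mathbb G$, on $\cU_{\delta/3}$. They are jointly continuous, preserve $\Delta$ and the fields $X_{\Delta(\lambda)}$, and satisfy $\Psi_\theta\Psi_\sigma=\Psi_{\theta+\sigma}$ on $\cU_{\delta/4}$. If $\varphi,\varphi'$ lie within $\delta/3$ of one point $\varphi_0\in\cK$, then
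\begin{equation}\label{near}
\|\Psi_\theta\varphi-\varphi_0\|\le\|\varphi-\varphi_0\|+C\delta^2,\qquad
\|e^{-A_\theta}(\Psi_\theta\varphi-\Psi_\theta\varphi')-(\varphi-\varphi')\|\le C\delta\|\varphi-\varphi'\|.
\end{equation}
Moreover, there is a map $Z:\cJ\to L^2$ such that
\begin{equation}\label{lin}
\|(\Psi_\sigma u-u)-(e^{A_\sigma}-1)Z(u)\|\le C\delta\,\|\Psi_\sigma u-u\|\qquad(u\in\cJ,\ \sigma\in\mathbb G).
\end{equation}
\end{lemma}

\begin{proof}
For $\sup|\theta_n|\le4\pi$, let $X_\theta$ be the field of $\sum\theta_nI_n$. Eq.~(\ref{quad}) and Cauchy's estimates give, for $\varphi_0\in\cK$ and $\|h\|\le\delta/2$,
\[
X_\theta(\varphi_0+h)=A_\theta h+O(\delta^2),\qquad DX_\theta(\varphi_0+h)=A_\theta+O(\delta).
\]
Let $\Psi_\theta$ be the time-one map of $X_\theta$. Duhamel's formula shows that it is defined and holomorphic on $\cU_{\delta/3}$ and satisfies Eq.~(\ref{near}). The group law and the invariance statements follow from (F1).

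Cauchy's estimate also gives $\sum_n|dI_n[h]|\le C\|h\|$ on $\cU_{\delta/2}$. By the Orlicz--Pettis theorem, $\sum X_n(\varphi)$ converges unconditionally. Thus $X_\theta(\varphi)$ is continuous under bounded coordinatewise convergence of $\theta$. By Gronwall's inequality and dominated convergence, so is $\Psi_\theta\varphi$.

Next we prove periodicity. Integration by parts identifies $I_n$, near $0$ in the defocusing subspace, with a fixed multiple of one of the integrals in (F3). Its flow there is therefore conjugate to a rotation with constant angular speed. By Eq.~(\ref{In}), $I_n=\hat q(n)\hat r(-n)+O(\|\varphi\|^3)$, so this speed is $\pm1$. Hence the time-$2\pi$ map of $X_n$ is the identity near $0$ on a real form of $L^2\times L^2$. By the identity theorem it is the identity on the connected set $\cU_{\delta/3}$. By continuity in $\theta$, $\Psi_\theta$ depends only on the class of $\theta$ in $\mathbb G$.

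Finally we use Bochner's averaging~\cite{bochner}. Put $Z(u)=\int_{\mathbb G}e^{-A_\theta}\Psi_\theta u\,d\theta$, with Haar probability measure. Then $Z(\Psi_\sigma u)=e^{A_\sigma}Z(u)$. Averaging the second inequality of Eq.~(\ref{near}) with $\varphi=\Psi_\sigma u$ and $\varphi'=\varphi_0=u$ gives Eq.~(\ref{lin}).
\end{proof}

Each $\Psi_\theta$ maps $\cJ$ onto itself and is $2$-Lipschitz there. For pairs at distance below $\delta/3$ this follows from the second inequality of Eq.~(\ref{near}), and for other pairs from the first.

\subsection{The splitting of the Hirota flow}

We include a transport term with speed $v\in\R$ and set
\[
V(u)=\alpha K_2(u)+\beta K_3(u)+6i\beta P(u)u+vu_x,\qquad
f(k)=\beta k^3-\alpha k^2+(v-6\beta H_0)k+4\alpha H_0 .
\]

\begin{lemma}\label{split}
There are holomorphic functions $\nu_n$ and a bounded holomorphic field $R$ on $\cU_\delta$ such that, for smooth focusing $u\in\cU_\delta$,
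\begin{equation}\label{dec}
V(u)=\sum_n\omega_n(u)X_n(u)+R(u),\qquad \omega_n=f(\xi_n)+\nu_n .
\end{equation}
The series converges in $L^2$, uniformly on bounded subsets of $C^\infty$. The $\omega_n$ depend only on $\Delta(\cdot,u)$ and are real at focusing potentials, and
\begin{equation}\label{nu}
|\nu_n|\le C(|\alpha|+|\beta|)\delta^2|n|\ \text{ on }\cU_\delta,\qquad
\|d\nu_n\|\le C(|\alpha|+|\beta|)\delta|n|\ \text{ on }\cU_{\delta/2}.
\end{equation}
The field $R$ is tangent to the focusing subspace, preserves $\Delta$, and is invariant under every $\Psi_\theta$. Its bound may depend on $N$ and on $|\alpha|+|\beta|+|v|$.
\end{lemma}

\begin{proof}
{\it Step 1: a contour formula.} Let $u$ and $h$ be smooth, and put $g(\lambda)=dk(\lambda)[h]=-d\Delta[h]/\sin(k/2)$. Apply (F2) to $u+sh$ and use Cauchy's estimate in $s$. This gives $g=dk_J[h]+O(|\lambda|^{-J})$ on $\cO$; in particular $g=O(1/\lambda)$. We also have $k^2=\lambda^2+4H_0+O(1/\lambda)$ and $k^3=\lambda^3+6H_0\lambda+6H_1+O(1/\lambda)$. Hence, for $j=0,1,2,3$, the integrals $\frac1{4\pi i}\oint k^jg\,d\lambda$ over $|\lambda|=(2l+1)\pi$ converge as $l\to\infty$ to
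\[
dH_0,\qquad dH_1,\qquad dH_2+4H_0\,dH_0,\qquad dH_3+6H_0\,dH_1+6H_1\,dH_0,
\]
evaluated at $h$. So $\frac1{4\pi i}\oint f(k)g\,d\lambda$ converges to $\varpi[h]$, where
\[
\varpi=\beta\,dH_3-\alpha\,dH_2+6\beta H_1\,dH_0+v\,dH_1 .
\]
The field associated with this one-form is $V(u)$.

By Lemma~\ref{act}(i), $\kappa_ng$ and $\kappa_n^3g$ extend holomorphically to $D_n$. Expanding $f$ about $\xi_n$, and writing $s_n=3\beta\xi_n-\alpha$, we obtain
\begin{equation}\label{form}
\varpi[h]=\frac1{4\pi i}\oint_{\Gamma_0}f(k)g\,d\lambda+\sum_n\Big(f(\xi_n)\,dI_n[h]+\frac{s_n}{4\pi i}\oint_{\Gamma_n}\kappa_n^2\,g\,d\lambda\Big).
\end{equation}

{\it Step 2: the frequencies.} For $\varphi\in\cU_\delta$, let $W=\prod_m w_m/(\lambda-\tau_m)$, and let $W_n$ be this product without its $n$-th factor. Recall that $\sum|\gamma_m|^2\le C\delta^2$. Thus $W=1+O(\delta^2)$ on $\cO$, the function $W_n=1+O(\delta^2)$ is holomorphic on $D_n$, and $1/W=1/W_n+O(|\gamma_n|^2)$ on $\Gamma_n$. Since $\kappa_n^2(\tau_n)=O(|\gamma_n|^2)$, Cauchy's formula gives
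\begin{align*}
\mathsf B_{mn}&:=\frac1{2\pi i}\oint_{\Gamma_n}\frac{d\lambda}{(\lambda-\tau_m)W}=\frac{\mathbf 1_{m=n}}{W_n(\tau_n)}+O\Big(\frac{|\gamma_n|^2}{1+|n-m|}\Big),\\
\mathsf C_{mn}&:=\frac1{2\pi i}\oint_{\Gamma_n}\frac{\kappa_n^2\,d\lambda}{(\lambda-\tau_m)W}=O\Big(\frac{|\gamma_n|^2}{1+|n-m|}\Big).
\end{align*}
Now $|n|\le|m|(1+|n-m|)$. On sequences with the norm $\sup|\nu_n|/|n|$, we therefore have $\mathsf B={\rm Id}+O(\delta^2)$ and $\mathsf C=O(\delta^2)$. Define $\nu=\mathsf B^{-1}\mathsf Cs$ by the Neumann series. Each $\nu_n$ is holomorphic by Vitali's theorem and satisfies the first bound in Eq.~(\ref{nu}). The second bound is Cauchy's estimate.

{\it Step 3: the remainder.} Return to smooth $u$ and $h$. By Lemma~\ref{act}(i), $gW$ extends meromorphically to the exterior of $\Gamma_0$, with at most simple poles at the $\tau_m$. Call the residues $c_m$.

Both $\gamma_m$ and $c_m$ decay faster than every power of $|m|$. Indeed, $\Delta=2(-1)^m$ at $\tau_m\pm\gamma_m/2$, so (F2) gives $k_J-\xi_m=O(|m|^{-J/2})$ at both points. As $k_J'\to1$, we get $\gamma_m=O(|m|^{-J/2})$. On $\Gamma_m$, the function $gW$ differs from the holomorphic function $dk_J[h]\,W_m$ by $O(|m|^{-J}+|\gamma_m|^2)$, which bounds $c_m$. With Lemma~\ref{act}(iii), the decay of $\gamma_m$ also proves the stated convergence in Eq.~(\ref{dec}).

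Since $gW=O(1/\lambda)$ on $\cO$, Cauchy's formula gives
\[
g(\lambda)W(\lambda)=\sum_m\frac{c_m}{\lambda-\tau_m}+\frac1{2\pi i}\oint_{\Gamma_0}\frac{g(\mu)W(\mu)}{\lambda-\mu}\,d\mu .
\]
Insert this into $\sum_n\frac1{4\pi i}\oint_{\Gamma_n}(s_n\kappa_n^2-\nu_n)g\,d\lambda$. The poles contribute the absolutely convergent sum $\frac12\sum_mc_m(\mathsf Cs-\mathsf B\nu)_m=0$. What remains is $\frac1{4\pi i}\oint_{\Gamma_0}ag\,d\mu$, where
\[
a(\mu)=W(\mu)\sum_n\frac1{2\pi i}\oint_{\Gamma_n}\frac{s_n\kappa_n^2-\nu_n}{(\lambda-\mu)W(\lambda)}\,d\lambda .
\]
The $n$-th integral would vanish with $W_n$ in place of $W$, and $|\lambda-\mu|\ge c|n|/N$. It is therefore at most $CN(|\alpha|+|\beta|)|\gamma_n|^2$ in modulus. So $a$ is bounded and holomorphic on all of $\cU_\delta$. Eq.~(\ref{form}) now gives Eq.~(\ref{dec}) with
\[
R=\frac1{4\pi i}\oint_{\Gamma_0}\big(f(k(\mu))+a(\mu)\big)X_{k(\mu)}\,d\mu .
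\]
This is a superposition of the fields $X_{\Delta(\mu)}$ with coefficients that depend only on $\Delta$. Its invariance properties follow from (F1). The reality of $\omega_n$ and the tangency of $R$ follow from the symmetry $\lambda\mapsto\bar\lambda$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Fix $\delta$ small and $N$ large; constants may now depend on them, on $T$, and on a bound for $|\alpha|+|\beta|+|v|$. By Cauchy's estimate, $R$ is Lipschitz on $\cU_{\delta/2}$, with some constant $\Lambda$. Its flow $\Phi_t$ on $\cJ$ is global, commutes with every $\Psi_\theta$, and is bi-Lipschitz with constant $e^{\Lambda|t|}$.

\begin{lemma}\label{fact}
There is $\varepsilon_0>0$ with the following property. Let $u$ be smooth on $\T\times[0,T]$ and
\[
\|u(0)-q_0\|+\int_0^T\|u_t-V(u)\|\,dt\le\varepsilon\le\varepsilon_0 .
\]
Then $u(t)\in\cU_{\delta/4}$ and, with $\theta_n(t)=\int_0^t\omega_n(u(s))\,ds$,
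\begin{equation}\label{fac}
\|u(t)-\Psi_{\theta(t)}\Phi_tq_0\|\le4e^{\Lambda T}\varepsilon\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Choose $4e^{\Lambda T}\varepsilon_0<\delta/8$. Work on the maximal interval $[0,T_*]\subset[0,T]$ on which $\dist(u(t),\cJ)\le\delta/8$. Let $\theta^l$ be $\theta$ with the entries $|n|>l$ set to zero, and put $y_l(t)=\Psi_{-\theta^l(t)}u(t)$. Eq.~(\ref{dec}) and the invariance of $X_n$ and $R$ give
\[
y_l'=R(y_l)+D\Psi_{-\theta^l}(u)\Big[u_t-V(u)+\sum_{|n|>l}\omega_n(u)X_n(u)\Big].
\]
By Eq.~(\ref{near}), $\|D\Psi_{-\theta^l}\|\le2$ and $y_l\in\cU_{\delta/4}$. For our fixed smooth $u$, the last sum tends to zero uniformly in $t$ as $l\to\infty$. Gronwall's inequality and the limit $l\to\infty$ give $\|\Psi_{-\theta(t)}u(t)-\Phi_tq_0\|\le2e^{\Lambda T}\varepsilon$. Applying $\Psi_{\theta(t)}$ yields Eq.~(\ref{fac}) on $[0,T_*]$. Since $\Psi_\theta\Phi_tq_0\in\cJ$, we get $\dist(u(t),\cJ)<\delta/8$ there. Hence $T_*=T$.
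\end{proof}

{\it The size of a rotation.} Let $z_n$ be the Fourier coefficients of $Z(q_0)$, and put
\[
S(\varepsilon)^2=\sum_n\min(1,\varepsilon^2n^2)|z_n|^2.
\]
We write $\asymp$ for two-sided bounds up to constants. Eq.~(\ref{lin}) and the bi-Lipschitz property of the commuting maps $\Psi_\theta,\Phi_t$ give
\begin{equation}\label{size}
\|\Psi_\sigma u-u\|^2\asymp\|\Psi_\sigma q_0-q_0\|^2\asymp\sum_n|e^{i\sigma_n}-1|^2|z_n|^2\qquad(u=\Psi_\theta\Phi_tq_0,\ 0\le t\le T).
\end{equation}
We also use the elementary relation
\begin{equation}\label{avg}
\frac1\tau\int_0^\tau|e^{itd}-1|^2dt=2\Big(1-\frac{\sin\tau d}{\tau d}\Big)\asymp\min(1,\tau^2d^2).
\end{equation}

To identify $S$, apply Lemma~\ref{fact} with $(\alpha,\beta,v)=(0,0,1)$ on the time interval $[0,1]$. In this case $\omega_n=\xi_n$; call the corresponding remainder flow $\Phi'_t$. Take $u=u_0(x+t)$ with smooth $u_0\to q_0$. This gives $q_0(\cdot+t)=\Psi_{t\xi}\Phi'_tq_0$, and hence
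\[
\big|\,\|q_0(\cdot+t)-q_0\|-\|\Psi_{t\xi}q_0-q_0\|\,\big|\le Ct .
\]
Take the root mean square over $0\le t\le\varepsilon$ and use Eqs.~(\ref{size}) and (\ref{avg}). The result is
\begin{equation}\label{SO}
\varepsilon+S(\varepsilon)\asymp\Omega(\varepsilon)\qquad(0<\varepsilon\le1).
\end{equation}

\begin{proof}[Proof of (a)]
Take $v=0$ and define the continuous curve
\[
Q(t)=\Psi_{t\omega(q_0)}\Phi_tq_0\in\cJ .
\]
By Eq.~(\ref{gauge}), $\|p^\sharp_t-V(p^\sharp)\|=\|F[p]\|$. Let $\varepsilon=\varepsilon(p)$. If $\varepsilon\le\varepsilon_0$, Lemma~\ref{fact} gives
\begin{equation}\label{key}
\|p^\sharp(t)-\Psi_{\sigma(t)}Q(t)\|\le C\varepsilon,\qquad \sigma_n(t)=\int_0^t\big(\omega_n(p^\sharp(s))-\omega_n(q_0)\big)ds .
\end{equation}
Each $\omega_n$ is constant on $\cJ$, and $\|d\omega_n\|\le C|n|$ by Eq.~(\ref{nu}). Hence $|\sigma_n(t)|\le C|n|\varepsilon$. Eqs.~(\ref{size}) and (\ref{SO}) now give
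\[
\|p^\sharp(t)-Q(t)\|\le C\big(\varepsilon+S(\varepsilon)\big)\le C\,\Omega(\varepsilon).
\]
If $\varepsilon>\varepsilon_0$, use $\big|\frac d{dt}\|p\|^2\big|\le2\|p\|\,\|F[p]\|$. The error is then at most $2\|q_0\|+\varepsilon\le C\varepsilon$. Finally, $Q$ is unique because smooth exact solutions make $\varepsilon(p)$ arbitrarily small.
\end{proof}

The proof shows that one constant $C$ in Eq.~(\ref{upper}) serves all data in $\cJ$, all $(\alpha,\beta)$ in a bounded set, and all time intervals of length at most $T$.

\begin{proof}[Proof of (b)]
Choose a smooth $p_0$ with $\|p_0-q_0\|<\varepsilon$ and $\|p_0\|\ge\|q_0\|+\varepsilon/2$. Let $p$ be the exact solution with datum $p_0$, and let $e_*$ be the supremum in Eq.~(\ref{lower}). Then $\TL(p)<\varepsilon^2$, and conservation of mass gives $e_*\ge\varepsilon/2$.

By Lemma~\ref{split}, $\Delta$ is conserved along $p^\sharp$. So $\sigma_n(t)=td_n$ in Eq.~(\ref{key}), where
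\[
d_n=(4\alpha-6\beta\xi_n)\big(M(p_0)-M(q_0)\big)+\nu_n(p_0)-\nu_n(q_0).
\]
Here $M(p_0)-M(q_0)\ge\varepsilon\|q_0\|$, and the constant in Eq.~(\ref{nu}) is independent of $\delta$ and $N$. If $\delta$ was fixed small enough and $N$ large enough in terms of $\alpha,\beta,\|q_0\|$, then $|d_n|\ge c|n|\varepsilon$. Average Eq.~(\ref{size}) over $[0,T]$ and use Eq.~(\ref{avg}). At some time $t$, the vector $d=\Psi_{\sigma(t)}Q(t)-Q(t)$ satisfies $\|d\|\ge cS(\varepsilon)$.

By Eq.~(\ref{lin}), $d$ is supported in the modes $|n|>N$ up to an error $O(\delta\|d\|)$. By Eq.~(\ref{NK}), the part of $Q(t)$ in these modes has norm at most $\delta^2$. Hence $|\langle d,Q(t)\rangle|\le\frac12\|d\|\,\|q_0\|$, provided $\delta$ was fixed small in terms of $\|q_0\|$. Therefore
\[
e_*\ge\dist\big(p^\sharp(t),\C Q(t)\big)\ge\tfrac12\|d\|-C\varepsilon\ge cS(\varepsilon)-C\varepsilon .
\]
Together with $e_*\ge\varepsilon/2$ and Eq.~(\ref{SO}), this gives $e_*\ge c\,\Omega(\varepsilon)$. A periodic network sufficiently close to $p$ in $C^3$ satisfies Eq.~(\ref{lower}) with a smaller $c$.
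\end{proof}

\begin{proof}[Proof of (c)]
Let $u_j\to q_0$ be trigonometric polynomials. Choose $a_j\ge0$ and $n_j$, with $|n_j|>\deg u_j$, such that $a_j^2\xi_{n_j}=-\vartheta/(6\beta)-P(u_j)$. By taking $|n_j|$ large we arrange that $a_j\to0$. The exact solutions $p_j$ with data $u_j+a_je^{i\xi_{n_j}x}$ have momentum $-\vartheta/(6\beta)$ and $\TL(p_j)\to0$. By (a), $p_j=e^{i\vartheta t}p_j^\sharp\to e^{i\vartheta t}Q$. Now approximate each $p_j$ in $C^3$ by a periodic network.
\end{proof}

\subsection{The soliton, breather and rogue wave data}

We return to a general period and take $\beta\neq0$. By Theorem~\ref{main} and Eq.~(\ref{Om}), the rate $\TL^{1/2}$ holds {\it if and only if} $q_0\in H^1(\T)$. For $0<s<1$, the rate $\TL^{s/2}$ holds if and only if $q_0$ lies in the Besov space $B^s_{2,\infty}(\T)$. We apply this to the three examples of Ref.~\cite{zy}, with $\alpha=1$ in the last two.

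{\it The bright soliton} is
\begin{equation}\label{qbs}
q_{bs}=\sech(x-\beta t)\,e^{i\alpha t}.
\end{equation}
Its datum $\sech x$ on $[-L,L]$ belongs to $H^1(\T)$ and has zero momentum. So $Q$ is the periodic solution with this datum, and the sharp rate is $\TL^{1/2}$.

{\it The AKM (Akhmediev-type) breather} is, for $0<c<\pi/2$,
\begin{equation}\label{qakm}
q_{akm}=\frac{\cosh(2t\sin2c-2ic)-\cos c\,\cos(2y\sin c)}{\cosh(2t\sin2c)-\cos c\,\cos(2y\sin c)}\,e^{2it},\qquad y=x-2\beta(2+\cos2c)t .
\end{equation}
If $2L$ is a multiple of $\pi/\sin c$, it is smooth and periodic. Its momentum vanishes because it is even in $y$. So $Q$ is the breather itself, and the sharp rate is again $\TL^{1/2}$.

{\it The rogue wave} is
\[
q_{rw}=\Big[1-\frac{4(1+4it)}{4(x-6\beta t)^2+16t^2+1}\Big]e^{2it}.
\]
Take $q_0=q_{rw}(\cdot,t_0)$ on $[-L,L]$ with $t_0\ne0$; Ref.~\cite{zy} uses $t_0=-0.5$. Then $q_0(L)\ne q_0(-L)$, and two integrations by parts give $|\hat q_0(n)|\asymp|n|^{-1}$ for large $|n|$. Hence $\Omega(\varepsilon)\asymp\varepsilon^{1/2}$ as $\varepsilon\to0$, and the sharp rate is $\TL^{1/4}$.

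The formulas $q_{bs}$ and $q_{rw}$ are not periodic. Their difference from $Q$ is a truncation error, which does not depend on the network.

\section{The PINN scheme for the data-driven parameter discovery}

Let $q$ solve Eq.~(\ref{hiro}) with coefficients $(\alpha,\beta)$, where $\beta\ne0$. Write $F_{\alpha',\beta'}$ for the residual with trial coefficients. The integral form of the loss used in Ref.~\cite{zy} is
\begin{equation}\label{inv}
\TL_{\rm inv}(p,\alpha',\beta')=\frac1T\int_0^T\big(\|p-q\|^2+\|F_{\alpha',\beta'}[p]\|^2\big)dt .
\end{equation}

\subsection{The parameter discovery from the bright soliton}

As in Ref.~\cite{zy}, let the data be $q_{bs}$ on a bounded rectangle, with no boundary condition. The coefficient $\alpha$ enters Eq.~(\ref{qbs}) only through the phase, and a small fast wave can imitate that phase.

\begin{theorem}\label{sol}
For all $\alpha',m\in\R$ there are smooth exact solutions of $F_{\alpha',\beta}[p]=0$ on $\R^2$ that converge, uniformly on compact sets, to $\sech(x-\beta t)e^{i(\alpha'-6\beta m)t}$. Consequently, for the data $q_{bs}$,
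\[
\inf_p\TL_{\rm inv}(p,\alpha',\beta)=0\qquad\text{for every }\alpha'\in\R,
\]
where the infimum is over all $\tanh$ networks in $(x,t)$.
\end{theorem}

\begin{proof}
The equation is the compatibility condition of the system in Eq.~(\ref{zs}), with $r=\bar q$, and
\[
\psi_t=\begin{pmatrix}\mathcal A&\mathcal B(\lambda)\\-\overline{\mathcal B(\bar\lambda)}&-\mathcal A\end{pmatrix}\psi,\qquad
\begin{aligned}
\mathcal A&=\tfrac i2(\beta\lambda^3-\alpha'\lambda^2)-i(\beta\lambda-\alpha')|q|^2+\beta(q\bar q_x-\bar qq_x),\\
\mathcal B&=\beta(\lambda^2q-i\lambda q_x-q_{xx}-2|q|^2q)-\alpha'(\lambda q-iq_x).
\end{aligned}
\]
Let $\psi\neq0$ solve this pair at $\lambda=i$ for a solution $q$. The Darboux transformation~\cite{th} and the symmetry $q\mapsto-q$ show that $p=2\psi_1\bar\psi_2/|\psi|^2-q$ is again a smooth solution.

The case $m=0$ is trivial. Otherwise let $\xi$ be large with the sign of $m$, and put $a=(m/\xi)^{1/2}$. Take the plane wave
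\[
q=ae^{i\Theta},\qquad\Theta=\xi x+[\beta(\xi^3-6\xi a^2)-\alpha'(\xi^2-2a^2)]t .
\]
With $\psi={\rm diag}(e^{i\Theta/2},e^{-i\Theta/2})\chi$, the pair becomes $\chi_x=U\chi$, $\chi_t=bU\chi$, where
\[
U=\begin{pmatrix}i(\lambda-\xi)/2&a\\-a&-i(\lambda-\xi)/2\end{pmatrix},\qquad b=\beta(\lambda^2+\lambda\xi+\xi^2-2a^2)-\alpha'(\lambda+\xi).
\]
Put $w=(\lambda-\xi)\big(1+4a^2/(\lambda-\xi)^2\big)^{1/2}$ and $s=2ia/(w+\lambda-\xi)$. Then $U$ has eigenvalues $\pm iw/2$, with eigenvectors $(1,s)^T$ and $(s,1)^T$. The sum of the two corresponding solutions has
\[
\frac{\psi_1}{\psi_2}=e^{i\Theta}\,\frac{e^{iw(x+bt)}+s}{1+se^{iw(x+bt)}} .
\]
Let $|\xi|\to\infty$ with $\lambda=i$. Then $a,s\to0$ and $\xi+w\to i$. Moreover,
\[
\Theta_t+(\lambda-\xi)b=\beta\lambda^3-\alpha'\lambda^2-2(\beta\lambda-\alpha')a^2-4\beta m,\qquad (w-\lambda+\xi)b\to-2\beta m .
\]
So $\Theta_t+wb\to\alpha'-6\beta m-i\beta$. Hence $\psi_1/\psi_2\to e^{-x+\beta t+i(\alpha'-6\beta m)t}$ locally uniformly, and $p$ has the stated limit.

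For the last claim, take $m=(\alpha'-\alpha)/(6\beta)$ and approximate these solutions in $C^3$ by networks.
\end{proof}

{\it Remark.} The choice $\alpha'=\alpha$ shows that the forward loss of Ref.~\cite{zy}, including its boundary penalty, has the same defect. For every $\vartheta$, networks uniformly close to $e^{i\vartheta t}q_{bs}$ can have a loss arbitrarily close to that of $q_{bs}$ itself.

\subsection{The parameter discovery from periodic waves and the breather}

For smooth periodic data, Theorem~\ref{main} gives an exact criterion.

\begin{theorem}\label{par}
Let $q$ be a smooth solution of Eq.~(\ref{ivp}) with $\beta\ne0$.

{\rm(a)} Suppose that $iq_0$, $K_2(q_0)$, $K_3(q_0)$ are linearly independent over $\R$. For every $A>0$ there is $C$ such that every smooth periodic $p$ and all $|\alpha'|,|\beta'|\le A$ satisfy
\[
|\alpha'-\alpha|+|\beta'-\beta|\le C\,\TL_{\rm inv}(p,\alpha',\beta')^{1/2}.
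\]

{\rm(b)} Otherwise, the infimum of $\TL_{\rm inv}$ over periodic networks vanishes for all $(\alpha',\beta')$ on a line segment through $(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Let $G(s_2,s_3)$ be the joint flow of $K_2$ and $K_3$ starting at $q_0$. It is a smooth map from $\R^2$ to $L^2$, and $q(t)=G(\alpha t,\beta t)$.

(a) Put $\varepsilon=\TL_{\rm inv}^{1/2}$ and $d=|\alpha'-\alpha|+|\beta'-\beta|$. Fix $0<h\le T/3$. There are $t_1\in[0,h]$ and $t_2\in[2h,3h]$ with $\|p(t_j)-q(t_j)\|\le(T/h)^{1/2}\varepsilon$. Let $q'$ be the exact solution with coefficients $(\alpha',\beta')$ and $q'(t_1)=q(t_1)$. The data $q(t_1)$ lie in $\cJ$ and are bounded in $H^1$. So Theorem~\ref{main}(a), with the uniformity noted after its proof, gives
\[
\dist\big(q'(t_2),\C q(t_2)\big)\le C_h\varepsilon .
\]
Let $\tau=t_2-t_1\in[h,3h]$. Then $q'(t_2)=G\big(\alpha t_2+(\alpha'-\alpha)\tau,\ \beta t_2+(\beta'-\beta)\tau\big)$, and so
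\[
q'(t_2)-q(t_2)=\tau\big[(\alpha'-\alpha)K_2(q_0)+(\beta'-\beta)K_3(q_0)\big]+O(h^2d).
\]
Conservation of mass gives ${\rm Re}\langle K_j(q_0),q_0\rangle=0$. The hypothesis therefore makes $K_2(q_0)$ and $K_3(q_0)$ independent over $\R$ modulo $\C q_0$. Since $q(t_2)=q_0+O(h)$, the distance above is at least $(ch-Ch^2)d$, with $c,C$ independent of $h$. Fixing $h$ small proves (a).

(b) The case $q_0=0$ is trivial. Otherwise $aK_2(q_0)+bK_3(q_0)=icq_0$ for some real $a,b,c$ with $(a,b)\ne0$. By uniqueness, $G(as,bs)=e^{ics}q_0$. So the solution with datum $q_0$ and coefficients $(\alpha+sa,\beta+sb)$ is $e^{icst}q$. Whenever $\beta+sb\neq0$, Theorem~\ref{main}(c) supplies networks that converge to $q$ and whose residuals for these coefficients tend to zero.
\end{proof}

The periodic breather (\ref{qakm}) satisfies the hypothesis of (a) at any initial time. Indeed, it is the NLS breather translated at speed $2\beta(2+\cos2c)$, so $K_3(q_0)=-2(2+\cos2c)\,\partial_xq_0$. This function is nonzero and odd in $y$, whereas $iq_0$ and $K_2(q_0)$ are even. The latter two are independent, because the modulus of the NLS breather is not constant in time.

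\section{Conclusions and discussions}

We have found the exact order of the worst-case error of phase-corrected periodic PINNs for the Hirota equation, for every nonzero $L^2$ datum and with no condition on the network. The same estimate decides when the two dispersion coefficients can be recovered from a smooth periodic wave. The breather determines both of them, whereas the loss (\ref{inv}) cannot determine $\alpha$ from the bright soliton. These findings do not contradict the computations in Ref.~\cite{zy}, which use networks of a fixed size. They show that the accuracy observed there is not a consequence of the small loss alone.

The theorems concern the integral form of the loss. We have not estimated the sampling error of a finite collocation set, or shown that an optimizer reaches a small loss. The constants depend on the datum and on $T$ and are not computed, and no numerical experiments are reported. Theorems~\ref{main} and~\ref{par} use exact periodicity; a sharp unconditional law for soft boundary penalties is not addressed here.

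\end{document}
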